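\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setenumerate{label={\normalfont(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}

\title{A canonical Tutte-type decomposition for every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tutte's canonical decomposition of 2-connected graphs has been extended to 3-connected and to 4-connected graphs.
We prove a version for every~$k$.
Each $k$-connected graph has a canonical tree-decomposition of adhesion~$k$, given by an explicit formula, in which every torso is $(O(k),k)$-unbreakable or is a flower with petals of size~$O(k)$.
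The decomposition displays every $k$-separation up to an error of $O(k)$ vertices.
This error is optimal up to a constant factor; the previous bound was $2^{\mathrm{poly}(k)}$, for a decomposition that is not canonical.
It follows that every graph decomposes canonically into unbreakable torsos and flowers.
\end{abstract}
\maketitle

\section{Introduction}

Tutte~\cite{Tutte} decomposed every 2-connected graph along its 2-separations into 3-connected graphs, cycles and bonds.
His decomposition is \emph{canonical}: it is preserved by all isomorphisms.
For their characterisation of 4-tangles, Carmesin and Kurkofka~\cite{CK4} decomposed 3-connected graphs greedily into internally 4-connected torsos and small ones.
They point out that applications to Cayley graphs, connectivity augmentation and parallel computing need more, namely a decomposition that is canonical and explicit.
Such decompositions have been found for 3-connected graphs~\cite{CK3} and for 4-connected graphs~\cite{KP}.
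We construct one for every connectivity.

Two kinds of torsos occur.
The \emph{strict sides} of a separation $(A,B)$ are $A\sm B$ and $B\sm A$.
A graph is \emph{$(q,k)$-unbreakable} if each of its separations of order at most $k$ has a strict side with at most $q$ vertices.
Thus $k$-connected graphs are $(0,k-1)$-unbreakable, and internally 4-connected graphs are $(1,3)$-unbreakable.

The second kind generalises cycles, wheels and $K_{k,m}$.
A \emph{$k$-flower} in a graph $G$ consists of a \emph{hub} $Z\se V(G)$ and a cyclic sequence of $r\ge4$ \emph{petals} $B_1,\dots,B_r\se V(G)\sm Z$ such that
\begin{itemize}
\item $G-Z=G[B_1]\cup\dots\cup G[B_r]$;
\item for every vertex $v\notin Z$, the set $\{\,i: v\in B_i\,\}$ is an interval;
\item the \emph{links} $L_i:=B_i\cap B_{i+1}$ all have the same size $\ell$, and $|Z|+2\ell=k$.
\end{itemize}
Here an \emph{interval} is a nonempty proper subset of $\mathbb Z_r$ whose elements are cyclically consecutive.
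The flower \emph{displays} the separation
\[
x_I:=\Big(Z\cup\bigcup_{i\in I}B_i,\ Z\cup\bigcup_{i\notin I}B_i\Big)
\]
for every interval~$I$, and for every set $I$ of indices if $\ell=0$.
These separations have order at most~$k$.
A flower \emph{sits at} a node $t$ of a tree-decomposition if its hub and links lie in the bag~$V_t$ and, for every edge at~$t$, the side of its separation that faces away from $t$ lies in the union of the hub with one petal.
The sets $B_i\cap V_t$ then form a $k$-flower in the torso at~$t$.

The \emph{distance} between separations $(A,B)$ and $(C,D)$ is $|A\triangle C|+|B\triangle D|$.
The separations $(V(G),\emptyset)$ and $(\emptyset,V(G))$ are \emph{trivial}.
Our main result covers $k$-connected graphs as the case $q=0$.

\begin{mainresult}\label{main}
There is an absolute constant $c$ such that the following holds for all $k\ge1$ and $q\ge0$, with $d:=ck(q+1)$.
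Every $(q,k-1)$-unbreakable graph $G$ has a canonical tree-decomposition, all of whose adhesion sets have size~$k$, such that at every node $t$ either
\begin{enumerate}
\item the torso is $(d,k)$-unbreakable, or
\item there sits a $k$-flower $F_t$ whose petals each have at most $d$ vertices in~$V_t$.
\end{enumerate}
Moreover, every separation of $G$ of order at most $k$ is within distance $d$ of one that is trivial, induced by an edge of the tree, or displayed by some~$F_t$.
\end{mainresult}

The value of $d$ is optimal up to the constant~$c$, even if canonicity is not required; see Proposition~\ref{lower}.
The tree-decomposition is given by the single formula~\eqref{core}.
Canonicity refers to the tree-decomposition.
It cannot be demanded of the petals as well, as a large wheel with a leaf attached to its centre shows.

By iterating Theorem~\ref{main} we remove the connectivity assumption.

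\begin{mainresult}\label{allgraphs}
For every $k\ge1$ there is $q\le O(k)^k$ such that every graph has a canonical tree-decomposition of adhesion at most $k$ in which each torso is $(q,k)$-unbreakable or has a $j$-flower, for some $j\le k$, with petals of size at most~$q$.
\end{mainresult}

We also describe the $(k+1)$-tangles of $k$-connected graphs.
Each is the majority vote of an unbreakable bag or is confined to $O(k)$ vertices; see Corollary~\ref{tangles}.

\subsection*{Related work.}

The closest earlier result is due to Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP}.
Seeking a vertex-analogue of the cactus theorem for edge-cuts~\cite{DKL}, they show that every $(q,k-1)$-unbreakable graph has a cactus-decomposition that displays all separations of order at most $k$ up to distance $2^{(q+k)^{O(1)}}$.
They also explain why exact cactus-decompositions do not exist.
Their tree comes from an arbitrary maximal nested set of separations, so it is not canonical.
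Theorem~\ref{main} makes the tree canonical and determines the order of the error.
Expanding each flower to a cycle or a star turns our decomposition into a cactus-decomposition.

We owe several ideas to~\cite{BCKP}: the setting, the notion of heavy crossing, the study of three separations at once, and the plan of building the tree from separations that are not heavily crossed before placing one flower in a bag.
The main new ingredient is Lemma~\ref{infimum}.
It bounds the effect of uncrossing a separation with any number of others simultaneously, and so allows us to avoid all choices.

For $k=3,4$, the theorems in~\cite{CK3,KP} describe their torsos exactly and remain sharper than Theorem~\ref{main}.
Grohe~\cite{Grohe} gave the first decomposition of 3-connected graphs into quasi 4-connected torsos.
Wheel-like patterns of minimum separators were studied in~\cite{CDKT,PY}.
Flowers originate in matroid theory~\cite{OSW,AO}, where Clark and Whittle~\cite{CW} used them to display separations up to an equivalence defined by a tangle.

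If canonicity is not required, then every graph has a tree-decomposition into unbreakable bags~\cite{CLPPS,lean}; a long cycle shows that the flowers in Theorem~\ref{allgraphs} cannot be avoided.
For vertex-transitive graphs, DeVos and Mohar~\cite{DM} proved a dichotomy like that of Theorem~\ref{allgraphs} with polynomial bounds.
\medskip

Section~\ref{sec:cross} examines how two or three separations can cross, and Section~\ref{sec:flowers} grows flowers from crossings.
In Section~\ref{sec:decomp} we construct the decomposition and prove Theorems~\ref{main} and~\ref{allgraphs}.
Section~\ref{sec:tangles} treats tangles, and Section~\ref{sec:lower} gives the lower bound.

\section{Crossing separations}\label{sec:cross}

All graphs are finite, and undefined terms are as in~\cite{Diestel}.
Unless stated otherwise, $G$ is a $(q,k-1)$-unbreakable graph with vertex set~$V$, and $S$ is the set of its oriented separations of order at most~$k$.
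We put
\[
u:=k(q+1),
\]
so $q+k\le u$.
A vertex set is \emph{big} if it has more than $q$ elements.
By unbreakability, a big set $X$ has at least $k$ neighbours whenever $V\sm(X\cup N(X))$ is big too.
All constants hidden by $O(\cdot)$ are absolute.

\subsection{Separations as functions}

We identify a separation $(A,B)$ with the function $x\colon V\to\{-1,0,1\}$ that equals $1$ on $x^+:=A\sm B$, equals $0$ on $x^0:=A\cap B$, and equals $-1$ on $x^-:=B\sm A$.
Then $(B,A)$ is $-x$, the usual partial order is the pointwise one, and distance is the $\ell^1$-distance $\|x-y\|$.
The pointwise minimum $x\wedge y$ and maximum $x\vee y$ are separations, and
\begin{equation}\label{modular}
|(x\wedge y)^0|+|(x\vee y)^0|=|x^0|+|y^0|.
\end{equation}

Let $\mu(x):=\sum_v x(v)$ and $e(x,y):=\sum_v\max\{x(v)-y(v),0\}$.
The function $e$ measures how far $x\le y$ is from holding.
It satisfies the triangle inequality, and
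\[
e(x,y)=e(-y,-x),\qquad e(x,y)-e(y,x)=\mu(x)-\mu(y).
\]
Both $x^+\sm y^+$ and $y^-\sm x^-$ have size at most $e(x,y)$.
For $x,y\in S$ we have
\begin{equation}\label{excess}
2\,|x^+\cap y^-|\le e(x,y)\le 2\,|x^+\cap y^-|+2k.
\end{equation}

The four sets $x^\pm\cap y^\pm$ are the \emph{quadrants} of $x$ and~$y$.
We say that $x$ and $y$ \emph{$m$-cross} if each quadrant has more than $m$ vertices.
A separation is \emph{$m$-crossed} if some element of $S$ $m$-crosses it.

\begin{lemma}\label{corner}
Let $x,y\in S$.
\begin{enumerate}
\item If $x^+$ and $x^-$ are big, then $|x^0|=k$ and $N(x^+)=x^0=N(x^-)$.
\item If $x^+\cap y^+$ and $x^-\cap y^-$ are big, then $x\wedge y$ and $x\vee y$ have order~$k$.
\item If $x$ and $y$ $q$-cross, then the four sets $x^0\cap y^\pm$ and $x^\pm\cap y^0$ have the same size.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate from unbreakability.
In (ii), both separations have order at least $k$ by unbreakability, so \eqref{modular} gives equality.
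In (iii), the separations $x$, $y$ and $\pm x\wedge\pm y$ all have order~$k$.
Hence the sizes of any two of the four sets add up to $k-|x^0\cap y^0|$.
\end{proof}

\subsection{Three separations}

Given separations $x,y,z$, we write $({+}{-}{-})$ for the \emph{cell} $x^+\cap y^-\cap z^-$, and similarly for the other sign patterns.

\begin{lemma}\label{star}
If $x,y,z\in S$ and the cells $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$ and $({-}{-}{+})$ are big, then $x^0=y^0=z^0$.
\end{lemma}
\begin{proof}
Two applications of Lemma~\ref{corner}~(ii) show that $x\wedge y\wedge z$ has order~$k$.
By symmetry, so have the minima of $\pm x,\pm y,\pm z$ for the other three sign patterns.
Let $n_j$ count the vertices that lie in exactly $j$ of $x^0,y^0,z^0$.
For $j=1,2,3$, such a vertex lies in the separators of exactly $1,2,4$ of the four minima, respectively.
So $n_1+2n_2+4n_3=4k$, while $n_1+2n_2+3n_3=3k$.
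Hence $n_3=k$.
\end{proof}

\begin{lemma}\label{unique}
If $x,y,z\in S$ and both $y$ and $z$ $2u$-cross~$x$, then $z$ or $-z$ agrees with $y$ on~$x^0$.
\end{lemma}
\begin{proof}
The four cells inside $x^+$ form a $2\times2$ table.
Each row and each column contains more than $2u-k\ge2q$ vertices, and hence a big cell.
So one of the two diagonals consists of big cells.
After negating $z$ if necessary, $({+}{+}{+})$ and $({+}{-}{-})$ are big.
The table inside $x^-$ has a big diagonal as well.
If this is $({-}{+}{-}),({-}{-}{+})$, then $y$ and $z$ vanish on $x^0$ by Lemma~\ref{star}.

Otherwise $({-}{+}{+})$ and $({-}{-}{-})$ are big.
Then $y\vee z$ lies in $S$ and $q$-crosses~$x$.
By Lemma~\ref{corner}~(iii), each of $y$, $z$ and $y\vee z$ sums to zero over~$x^0$.
As $y,z\le y\vee z$, all three agree on~$x^0$.
\end{proof}

\section{Flowers from crossings}\label{sec:flowers}

For a set $I$ of indices of a flower, let $[I]$ denote the set of vertices outside the hub that lie only in petals with index in~$I$.
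Thus $x_I^+=[I]$.
We abbreviate $[\{i\}]$ to $[i]$ and $x_{\{i\}}$ to~$x_i$.

\begin{proposition}\label{flower}
Let $x,y\in S$ $10u$-cross.
Then $G$ has a $k$-flower with hub $x^0\cap y^0$ whose indices fall into consecutive intervals $J_1,\dots,J_4$ with $x=x_{J_1\cup J_2}$ and $y=x_{J_4\cup J_1}$, such that every $z\in S$ satisfies one of the following:
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F1} $z$ is constant on each set $[i]$ and is within distance $8u$ of a displayed separation;
\item\label{F2} for some $i$, a strict side of $z$ has at most $10u$ vertices outside~$[i]$.
\end{enumerate}
In particular, no $x_i$ is $10u$-crossed.
\end{proposition}
\begin{proof}
Let $Z:=x^0\cap y^0$.
By Lemma~\ref{corner}~(iii), the four sets $\{\,v\notin Z:\pm x(v)\ge0,\ \pm y(v)\ge 0\,\}$ are the petals of a $k$-flower with hub~$Z$.
Let $\ell$ be the size of its links.
Suppose that, for some petal $B_i$, the graph $G[B_i]$ has a separation $(B',B'')$ of order $\ell$ with $L_{i-1}\subsetneq B'$ and $L_i\subsetneq B''$.
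Then we \emph{split} $B_i$ into $B',B''$ and obtain another $k$-flower.
Splitting preserves $\sum_i(|B_i|-\ell)$ and keeps all its terms positive, so we eventually reach a flower in which no petal can be split.
Let $J_1,\dots,J_4$ be the intervals that stem from the four original petals.

Call an interval $I$ \emph{good} if $x_I$ is $2u$-crossed by $x_{I'}$ for some interval~$I'$.

\begin{claim}
If $z\in S$ $2u$-crosses $x_I$ for a good interval~$I$, then $z$ satisfies~\ref{F1}.
\end{claim}
\begin{cproof}
Say $I=\{1,\dots,m\}$, and let $I'$ witness that $I$ is good.
Any two of the four links at the ends of $I$ and $I'$ delimit a displayed separation with big strict sides.
This has order~$k$, so the four links are pairwise disjoint.
Hence $x_{I'}$ is $1$ on one of $L_0,L_m$ and $-1$ on the other.
By Lemma~\ref{unique}, we may assume that $z$ is $0$ on~$Z$, is $1$ on~$L_0$ and is $-1$ on~$L_m$.
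If $\ell=0$, then $z^0=Z$ and the petals are the components of $G-Z$, so $z$ is displayed and constant on each petal.
Assume now that $\ell>0$.
By Lemma~\ref{corner}~(iii), each strict side of $x_I$ contains $\ell$ vertices of~$z^0$.

Let $H:=G[B_1\cup\dots\cup B_m]$.
Since $L_0$ and $L_m$ are disjoint and no edge joins them, $B_1,\dots,B_m$ is a path-decomposition of~$H$.
A \emph{cut} is a separation of $H$ that is nonnegative on $L_0$ and nonpositive on~$L_m$.
Extending a cut $w$ by $z$ yields a separation of $G$ of order $|w^0|+|Z|+\ell$ with big strict sides.
So every cut has order at least~$\ell$.
By~\eqref{modular}, the cuts of order $\ell$ are closed under $\wedge$ and~$\vee$.
They include the restriction of $z$ to~$H$, and
\[
w_i:=(L_0\cup B_1\cup\dots\cup B_i,\ B_{i+1}\cup\dots\cup B_m\cup L_m)\qquad(0\le i\le m).
\]

For $i\in I$, the cut $(z\vee w_{i-1})\wedge w_i$ has its separator in~$B_i$.
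It induces a separation $(B',B'')$ of $G[B_i]$ of order $\ell$ with $L_{i-1}\se B'$ and $L_i\se B''$, which agrees with $z$ on~$[i]$.
As $B_i$ cannot be split, $B'=L_{i-1}$ or $B''=L_i$.
So $z$ is constantly $-1$ or constantly $1$ on~$[i]$.

Let $X_i:=z^+\cap w_i^-$ and $Y_i:=z^-\cap w_i^+$.
Both sets lie in~$[I]$.
By \eqref{modular} for $z$ and $-w_i$ in~$H$, one of them has at most $\ell+|Z|<k$ neighbours in~$G$, so they are not both big.
Since $Y_0=X_m=\emptyset$, there is $i\in I$ such that neither $Y_{i-1}$ nor $X_i$ is big.
Outside $Y_{i-1}\cup X_i\cup z^0\cup L_{i-1}\cup L_i$, the restriction of $z$ agrees with $w_j$ for one $j\in\{i-1,i\}$.
These are at most $2q+3\ell\le2u$ exceptions, so $0<j<m$.

The same argument for the complement of $I$ shows that $z$ is constant on the remaining sets~$[i]$, and it yields a second link.
This link and $L_j$ delimit a displayed separation that differs from $z$ in at most $2(2q+4\ell)\le 4u$ vertices.
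\end{cproof}

\begin{claim}
If $z\in S$ $2u$-crosses no $x_I$ with $I$ good, then $z$ satisfies~\ref{F2}.
\end{claim}
\begin{cproof}
By assumption, $z$ $2u$-crosses neither $x$ nor~$y$.
By symmetry, we may assume that each of $x^-$ and $y^-$ meets a strict side of $z$ in at most $2u$ vertices.
As $|x^-\cap y^-|>10u$, this is the same strict side for both, say~$z^+$.
Then $z^-$ has more than $2u$ vertices in each of $[J_2]$, $[J_3]$ and~$[J_4]$.

Say $J_1=\{1,\dots,m\}$.
There is no $i$ such that $z^+$ has more than $2u$ vertices in both $[\{1,\dots,i\}]$ and $[\{i+1,\dots,m\}]$.
Otherwise both $y$ and $z$ would $2u$-cross $x_I$ for $I:=\{i+1,\dots,m\}\cup J_2$.
Let $i\in J_1$ be maximal such that $z^+$ has at most $2u$ vertices in $[\{1,\dots,i-1\}]$.
Then it has at most $2u$ vertices in $[\{i+1,\dots,m\}]$.
Every other vertex of $z^+\sm[i]$ lies in $x^-\cup y^-$, in $Z$, or in one of $L_0,L_{i-1},L_i,L_m$.
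Hence $|z^+\sm[i]|\le 8u+2k\le10u$.
\end{cproof}

Each of \ref{F1} and \ref{F2} gives $z$ and any $x_i$ a quadrant of size at most~$10u$, which proves the last assertion.
\end{proof}

\section{Canonical decompositions}\label{sec:decomp}

A separation in $S$ is \emph{broad} if both its strict sides have at least $4000u$ vertices.
It is \emph{stable} if it is broad, is not $30u$-crossed, and has a strict side that induces a connected subgraph.
We have not tried to optimise the constants.
Stable separations may still cross each other.
We shall move each of them by $O(u)$ so that they become nested.

\subsection{Preparation}

\begin{lemma}\label{nearstable}
Let $m\ge u$.
If $z\in S$ is not $m$-crossed, then $z$ is within distance $O(m)$ of a stable or trivial separation.
\end{lemma}
\begin{proof}
First we find $p\in S$ within distance $O(m)$ of $z$ that is not $10u$-crossed.
If $p:=z$ does not work, then Proposition~\ref{flower} gives a flower with $z=x_I$ for an interval~$I$.
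Since $z$ is not $m$-crossed, one of $I$ and its complement, say~$I$, cannot be divided into two intervals $I',I''$ with $|[I']|,|[I'']|>m$.
As in the last claim above, some $i\in I$ satisfies $|z^+\sm[i]|\le2m+k$.
Take $p:=x_i$.

One strict side of $p$, say $p^+$, cannot be divided into two unions of components of $G-p^0$ with more than $10u$ vertices each.
Otherwise a separation with separator $p^0$ would $10u$-cross~$p$.
So $p^+$ is empty, and we are done, or one component $C$ contains all but at most $20u$ of its vertices.
The separation $p'$ with separator $p^0$ and $p'^+=C$ is not $30u$-crossed.
It is stable if it is broad, and within distance $O(u)$ of a trivial separation if not.
\end{proof}

The next lemma is the key step. Its bound does not depend on the size of~$\cY$.

\begin{lemma}\label{infimum}
Let $x\in S$ be broad, and let $\cY$ be a set of stable separations with $e(x,y)\le62u$ for all $y\in\cY$.
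Then $w:=x\wedge\bigwedge\cY$ lies in~$S$, and $\|x-w\|\le1600u$.
\end{lemma}
\begin{proof}
For $y\in\cY$ let $R_y:=x^+\cap y^-$, so $|R_y|\le31u$.
The quadrants $x^+\cap y^+$ and $x^-\cap y^-$ are big, since $x$ and $y$ are broad.

\begin{claim}\label{onecomp}
Let $Z$ be a set of $k$ vertices on which $y\in\cY$ is nonnegative.
If some $C\se R_y$ satisfies $N(C)=Z$, then $y^0=Z$ and $y^+$ is a component of $G-Z$.
\end{claim}
\begin{cproof}
As $y$ is nonpositive on $N(C)$, we have $y^0=Z$.
The set $y^-$ includes $C$ and meets~$x^-$, so it is disconnected.
Since $y$ is stable, $y^+$ is connected.
\end{cproof}

\begin{claim}\label{kernel}
There is a set $X$ of at most $744u$ vertices such that $|R_y\sm X|\le3q$ for all $y\in\cY$.
\end{claim}
\begin{cproof}
Take a maximal family of disjoint sets $D_1,\dots,D_n$ of size $3q+1$ such that each $D_i$ lies in $R_{y_i}$ for some $y_i\in\cY$.
Their union is the desired $X$ if $n\le248k$, so suppose that $n>248k$.
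Say that $i$ \emph{hits} $j$ if $D_j\sm y_i^+$ is big.
Each index hits at most $62u/(q+1)=62k$ indices, itself included.
Hence the graph that joins two indices when one hits the other is $124k$-colourable.
So there are three indices, say $1,2,3$, none of which hits another.

The separations $z_i:=x\wedge y_i$ lie in $S$ by Lemma~\ref{corner}~(ii).
For $z_1,z_2,z_3$, the cells $C_1:=({-}{+}{+})$, $C_2:=({+}{-}{+})$ and $C_3:=({+}{+}{-})$ are big, as $C_i$ contains all but at most $2q$ vertices of~$D_i$.
The cell $({-}{-}{-})$ includes~$x^-$.
By Lemma~\ref{star} for $-z_1,-z_2,-z_3$, the $z_i$ have a common separator~$Z$.
Each $C_i$ is a union of components of $G-Z$, and $N(C_1)=Z$ by unbreakability.
Since $C_1\se R_{y_1}$ and $y_1\ge z_1$, Claim~\ref{onecomp} says that $y_1^+$ is a single component of $G-Z$.
But it includes both $C_2$ and~$C_3$, a contradiction.
\end{cproof}

Let $R:=\bigcup_{y\in\cY}R_y=x^+\cap w^-$.
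We show by induction on $|\cY|$ that $w\in S$ and $|R|\le750u$, which suffices by~\eqref{excess}.
Let $\cY\ne\emptyset$.
The induction hypothesis gives $|R|\le781u$.
As $x$ is broad, we may therefore apply Lemma~\ref{corner}~(ii) to one $y\in\cY$ at a time.
It shows that $x\wedge\bigwedge\cY'$ has order $k$ and big strict sides for every $\cY'\se\cY$.

Let $Z:=w^0$.
Choose $\cY'\se\cY$ of size at most $k$ such that $w':=x\wedge\bigwedge\cY'$ vanishes on~$Z$.
Then $w'$ has separator~$Z$.
By Claim~\ref{kernel}, the set $x^+\cap w'^-$ has size at most $744u+3kq$.
The rest of $R$ is $w'^+\cap w^-$, a union of components of $G-Z$.
For each $v\in Z$, those of these components that are not adjacent to $v$ have at most $q$ vertices in total, by unbreakability.
So $|R|\le744u+4kq\le750u$, unless one of these components $C$ has $N(C)=Z$.

In that case choose $y\in\cY$ that is negative on a vertex of~$C$.
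The separation $w'\wedge y$ has separator~$Z$, so it is constant on~$C$, and $C\se R_y$.
By Claim~\ref{onecomp}, $y^0=Z$ and $y^+$ is a component of $G-Z$.
As $\emptyset\ne w^+\se y^+$, we get $w=y$ and $|R|\le31u$.
\end{proof}

\subsection{Decomposition}

For broad $x,y\in S$ we write $x\preccurlyeq y$ if $\mu(x)\le\mu(y)$ and one of the quadrants $x^+\cap y^-$ and $x^-\cap y^+$ has at most $30u$ vertices.
Then $e(x,y)\le e(y,x)$, so \eqref{excess} gives $e(x,y)\le62u$.
For broad $z\in S$ we define
\begin{equation}\label{core}
\hat z:=z\wedge\bigwedge\{\,y : y\text{ is stable and }z\preccurlyeq y\,\},
\qquad
\mathcal N:=\{\,\hat x: x\text{ is stable and }\mu(x)\le0\,\}.
\end{equation}
By Lemma~\ref{infimum}, $\hat z$ is within distance $1600u$ of $z$ and has order~$k$.

\begin{lemma}\label{nested}
The set $\mathcal N$ is nested.
Every broad $z\in S$ is within distance $3200u$ of some $z'\in S$ that is nested with all of~$\mathcal N$.
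\end{lemma}
\begin{proof}
First note that $x\preccurlyeq y\preccurlyeq z$ implies $x\preccurlyeq z$ whenever $x$ or $z$ is stable.
Indeed, $e(x,z)\le124u$, so $x^+\cap z^+$ and $x^-\cap z^-$ have more than $30u$ vertices.
By stability, one of the other two quadrants has at most~$30u$.
Consequently, $x\preccurlyeq y$ implies $\hat x\le\hat y$ for stable~$y$.

Let $z$ be broad and $y$ be stable, with $\mu(z),\mu(y)\le0$.
As they do not $30u$-cross,
\begin{equation}\label{three}
y\preccurlyeq z\quad\text{or}\quad z\preccurlyeq y\quad\text{or}\quad z\preccurlyeq-y.
\end{equation}
If $z$ is stable, these cases give $\hat y\le\hat z$, $\hat z\le\hat y$ and $\hat z\le-y\le-\hat y$, respectively.
So $\mathcal N$ is nested.

For the second assertion we may assume $\mu(z)\le0$.
Let $\mathcal X$ be the set of all stable $x$ with $x\preccurlyeq z$, and let
\[
z':=\hat z\vee\bigvee_{x\in\mathcal X}\hat x
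\qquad\text{and}\qquad
z'':=z\vee\bigvee\mathcal X.
\]
Lemma~\ref{infimum} for $-z$ gives $\|z-z''\|\le1600u$.
Both $z$ and $z'$ lie between $\hat z$ and~$z''$, so $\|z-z'\|\le3200u$.
For $x\in\mathcal X$, the set $\hat z^+\cap\hat x^+$ misses at most $(1600+62+1600)u$ vertices of~$x^+$, so it is big.
As $z''^-$ is big too, repeated use of Lemma~\ref{corner}~(ii) gives $z'\in S$.

Finally let $\hat y\in\mathcal N$, with $y$ as in~\eqref{three}.
In the first case $\hat y\le z'$.
In the second, $x\preccurlyeq y$ for all $x\in\mathcal X\cup\{z\}$, so $z'\le\hat y$.
In the third, $x\preccurlyeq-y$ for all these~$x$, so $z'\le-y\le-\hat y$.
\end{proof}

A nested set of proper separations defines a tree-decomposition whose edges induce exactly these separations, up to orientation, and this construction commutes with isomorphisms~\cite{CDHS}.
Let $(T,(V_t)_{t\in T})$ be the tree-decomposition defined by~$\mathcal N$.
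It is canonical because \eqref{core} involves no choices.

For a node $t$, let $\sigma_t$ be the star of the separations induced by the edges at~$t$, oriented so that $V_t=V\sm\bigcup_{s\in\sigma_t}s^+$.
Let $G_t$ be obtained from $G$ by turning $s^+\cup s^0$ into a clique for every $s\in\sigma_t$.
Then $G_t$ is $(q,k-1)$-unbreakable, and $G_t[V_t]$ is the torso at~$t$.
Let $S_t\se S$ be the set of separations of $G_t$ of order at most~$k$.

Suppose that $z\in S$ is nested with~$\mathcal N$.
Each edge of $T$ then has an orientation $s$ with $s\le z$ or $s\le-z$.
These orientations have a sink, so $z\in S_t$ for some node~$t$.
For an arbitrary node $t$, either such an orientation is available in $\sigma_t$ for every edge at~$t$, or $\pm z\le s$ for some $s\in\sigma_t$. Hence
\begin{equation}\label{lives}
z\in S_t,\quad\text{or a strict side of $z$ lies in $s^+$ for some $s\in\sigma_t$.}
\end{equation}

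A vertex set $X$ is \emph{$m$-peripheral} at $t$ if $|X|\le m$ or $|X\sm s^+|\le m$ for some $s\in\sigma_t$.
Such a set has at most $m$ vertices in~$V_t$.

\begin{lemma}\label{peripheral}
Let $z\in S_t$ and $m\ge u$.
\begin{enumerate}
\item If no element of $S_t$ $m$-crosses $z$, then a strict side of $z$ is $O(m)$-peripheral at~$t$.
\item If a strict side of $z$ is $m$-peripheral at $t$, then $z$ is within distance $O(m)$ of a separation that is trivial or induced by an edge of~$T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $s\in\sigma_t$, the set $s^+$ is a clique in $G_t$ and so avoids a strict side of~$z$.

(i) Suppose that $y\in S$ $(m+4000u)$-crosses~$z$.
Then $y$ is broad, and the separation $y'$ from Lemma~\ref{nested} $m$-crosses~$z$.
So no strict side of $y'$ lies in a set $s^+$ with $s\in\sigma_t$.
By~\eqref{lives} we have $y'\in S_t$, a contradiction.
Hence Lemma~\ref{nearstable} puts $z$ within distance $O(m)$ of a trivial or stable separation.
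Up to sign, every stable separation is within distance $1600u$ of an element of~$\mathcal N$, and every element of $\mathcal N$ has a strict side that lies in $s^+$ for some $s\in\sigma_t$.

(ii) Say $z^+$ is $m$-peripheral.
If $|z^+|\le m$, then $z$ is within distance $O(m)$ of a trivial separation.
Otherwise $z^+$ meets a set $s^+$ with $|z^+\sm s^+|\le m$.
Then $s^+\se z^+\cup z^0$, so $\|z-s\|=O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m_0=O(u)$ with $m_0\ge10u$ that is at least the bound given by Lemma~\ref{peripheral}~(i) for $m=10u$.
Call $t$ a \emph{flower node} if two elements of $S_t$ $m_0$-cross.
Call a separation \emph{approximated} if it is within distance $O(u)$ of one of the three kinds listed in the theorem.
Elements of $S$ that are not broad are approximated.
By Lemma~\ref{nested}, the others are within distance $O(u)$ of an element of some~$S_t$.
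So it suffices to show, for each node $t$, that the torso is as claimed and that all elements of $S_t$ are approximated.

Suppose first that $t$ is not a flower node.
By Lemma~\ref{peripheral}, every $z\in S_t$ has an $O(u)$-peripheral strict side and is approximated.
Every separation of the torso extends to a separation of $G_t$ with the same separator.
So the torso is $(O(u),k)$-unbreakable.

Suppose now that $x,y\in S_t$ $m_0$-cross.
Let $F_t$ be the flower given by Proposition~\ref{flower} for $x$ and $y$ in~$G_t$.
It is also a flower in~$G$.
Its hub and each of its links lie in the separator of a displayed separation with big strict sides.
The vertices outside $V_t$ have complete neighbourhoods in~$G_t$, so they lie in no such separator by Lemma~\ref{corner}~(i).
Hence the hub and links lie in~$V_t$.
For $s\in\sigma_t$, a vertex of $s^+$ therefore lies in just one petal~$B_i$, which forces $s^+\cup s^0\se Z\cup B_i$.
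So $F_t$ sits at~$t$.

No element of $S_t$ $10u$-crosses any $x_i$, so a strict side of $x_i$ is $m_0$-peripheral.
The side $x_i^-$ includes three quadrants of $x$ and~$y$, each of size greater than~$m_0$, while a clique of $G_t$ meets at most one quadrant.
So it is $x_i^+=[i]$ that is $m_0$-peripheral, and $|B_i\cap V_t|\le m_0+k$.
If $z\in S_t$ satisfies~\ref{F1}, then it is approximated.
If it satisfies~\ref{F2}, then it has an $(m_0+10u)$-peripheral strict side and is approximated by Lemma~\ref{peripheral}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allgraphs}]
We may assume $c\ge1$. Let $q_0:=0$ and $q_k:=ck(q_{k-1}+1)$, so $q_k\le O(k)^k$.
We use induction on~$k$, starting for $k=0$ with the star-decomposition into components around an empty bag.
Given the decomposition for $k-1$, apply Theorem~\ref{main} to each of its $(q_{k-1},k-1)$-unbreakable torsos.
Subdivide every edge of each resulting tree once, and give the new node the adhesion set as its bag.
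These bags have at most $k\le q_k$ vertices.

Every old adhesion set $X$ at a decomposed torso is a clique in that torso.
So the nodes of the new tree whose bags include $X$ form a nonempty subtree.
Its leaves are not subdividing nodes, so its diameter is even and it has a unique central node.
Attach the old edge there.
This combines all the trees canonically into a tree-decomposition of~$G$.
An edge within $X$ that lies in a new bag elsewhere also lies in an adhesion set at that bag, so no torso changes in the process.
Hence every torso is as required, with $q=q_k$.
\end{proof}

\section{Tangles from torsos}\label{sec:tangles}

In~\cite{CK4}, every 4-tangle of a 3-connected graph is shown to come from an internally 4-connected torso or from a bag with four vertices.
Our decomposition gives a dichotomy of this kind for every order.
As usual, the \emph{bag} of a star $\sigma$ is $V\sm\bigcup_{s\in\sigma}s^+$.

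\begin{corollary}\label{tangles}
There is $m=O(u)$ such that the following holds.
For every node $t$ that is not a flower node and has $|V_t|>3(m+k)$, the set $\tau_t:=\{\,z\in S:|z^+\cap V_t|\le m\,\}$ is a $(k+1)$-tangle in~$G$.
Every other $(k+1)$-tangle in $G$ includes a star whose bag has at most $3(m+k)$ vertices.
\end{corollary}
\begin{proof}
By Lemma~\ref{nested}, \eqref{lives} and Lemma~\ref{peripheral}~(i), we can choose $m=O(u)$ with $m\ge m_0$ so that every $z\in S$ has an $m$-peripheral strict side at every node that is not a flower node.
So $\tau_t$ contains exactly one orientation of each separation.
It is a tangle because no three of its small sides cover~$V_t$.

Let $\tau$ be any other $(k+1)$-tangle, and let $t$ be the node with $\sigma_t\se\tau$.
We may assume that $|V_t|>3(m+k)$.
We first find $z$ with $-z\in\tau$ such that $z^+$ is $m$-peripheral at $t$ and $z^-\cap s^-$ is big for all $s\in\sigma_t$.
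If $t$ is not a flower node, take $z\in\tau_t\sm\tau$.
Otherwise let $I$ be a minimal interval of $F_t$ with $-x_I\in\tau$.
If $I$ could be divided into intervals $I',I''$, then the small sides of $x_{I'},x_{I''},-x_I\in\tau$ would cover~$G$.
So $I=\{i\}$, and $z:=x_i$ is as desired by the proof of Theorem~\ref{main}.

If $|z^+|\le m+q$, take the star $\{-z\}$.
Otherwise there is $s\in\sigma_t$ such that $|z^+\sm s^+|\le m$ and $z^+\cap s^+$ is big.
Then $s\wedge z$ lies in $S$ by Lemma~\ref{corner}~(ii), and hence in~$\tau$.
The star $\{-z,s\wedge z\}$ has the bag $z^0\cup(z^+\sm s^+)$.
\end{proof}

\section{The error is optimal}\label{sec:lower}

Call a set $\cD\se S$ \emph{uncrossable} if, whenever two of its elements are not nested, each of their quadrants has at most $k$ neighbours.
The separations listed at the end of Theorem~\ref{main} form an uncrossable set.
Indeed, two of them that are not nested are displayed by the same flower, and their quadrants are strict sides of displayed separations.
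The same holds for a cactus-decomposition that displays only separations of order at most~$k$.

\begin{proposition}\label{lower}
For all $k\ge4$ and $q\ge0$ there is a $(q,k-1)$-unbreakable graph such that, for every uncrossable $\cD\se S$, some element of $S$ has distance at least $k(q+1)/8$ from all elements of~$\cD$.
\end{proposition}
\begin{proof}
First let $q=0$ and $m:=\lfloor k/3\rfloor\ge k/8$.
Replace every vertex $v$ of the cube by a clique $K_v$ of size~$m$ and every edge by a complete bipartite graph, and add $k-3m$ universal vertices.
The separator of a proper separation contains all universal vertices and three whole cliques.
So the graph is $k$-connected, and its proper separations of order $k$ are constant on each clique.
Let $x_v$ be the one with $x_v^+=K_v$.
It has distance at least $m$ from all other elements of~$S$.
For adjacent $v,w$, the separations $x_v$ and $x_w$ are not nested, and $x_v^-\cap x_w^-$ has $k+m$ neighbours.
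So $\cD$ misses one of them.

Now let $q\ge1$.
Start with a clique $W$ of size $k+1$.
For every 2-element set $f\se W$, add a set $D_f$ of $q$ new vertices, each with neighbourhood $W\sm f$.
Every separation has a strict side that avoids~$W$.
If its order is less than $k$, then this side lies in a single~$D_f$, so the graph is $(q,k-1)$-unbreakable.
If its order is $k$, then this side lies in $E_a:=\bigcup_{f\ni a}D_f$ for some $a\in W$.

Let $x_a$ have separator $W\sm\{a\}$ and $x_a^+=E_a$.
Suppose that for each $a\in W$ some $y_a\in\cD$ satisfies $\|x_a-y_a\|<k(q+1)/8\le kq/4$.
Then $|y_a^-|>\binom k2q-kq/4>kq$, so $y_a^+$ is the strict side that avoids~$W$.
It contains more than $3kq/4$ vertices of~$E_a$, which forces $y_a^0=W\sm\{a\}$ and $y_a^+\se E_a$.
As there are only $(k+1)kq/2$ vertices outside~$W$, two sets $y_a^+$ and $y_b^+$ meet.
All four quadrants of $y_a$ and $y_b$ are then nonempty.
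The quadrant $y_a^-\cap y_b^-$ includes every $D_f$ with $a,b\notin f$, so all $k+1$ vertices of $W$ are its neighbours.
This contradicts that $\cD$ is uncrossable.
\end{proof}

\end{document}
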